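\documentclass[reqno]{amsart}
\usepackage{amssymb,mathtools,enumerate}
\usepackage{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\az}{\mathfrak{a}_0}
\newcommand{\Np}{\mathcal{N}_+}
\newcommand{\Nh}{\mathcal{N}_>}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Md}{\mathcal{M}_d}
\newcommand{\sW}{\mathsf{W}}
\newcommand{\sY}{\mathsf{Y}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sk}{\mathsf{k}}
\newcommand{\sq}{\mathsf{q}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\wh}{\widehat}
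\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Second Order Energy of a Bose Gas in a Thin Torus]{A Short Proof of the Second Order Energy of a 3D Bose Gas in a Thin Torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen, Wu and Zhang computed the ground state energy of $N$ bosons on a three-dimensional torus of small thickness $d$, up to second order in the Gross-Pitaevskii regime. We give a short and self-contained proof of both of their main theorems, with smaller errors. The two theorems follow from one formula that is uniform in $d$. To prove it, we write the Hamiltonian as a constant plus two sums of squares plus a small remainder, and we exhibit a state on which the squares nearly vanish. The Bose-Einstein condensation needed for the lower bound is derived from a pointwise bound on the ground state. No unitary renormalization is used.
\end{abstract}

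\maketitle
\tableofcontents

\section{Introduction}

When a dilute Bose gas is tightly confined in one direction, its particles still collide in three dimensions, while its low energy excitations move in a plane. The coupling constant then depends on the thickness of the trap, and passes from a 3D form to a logarithmic 2D form as the trap becomes thin \cite{PHS}. The second order of the ground state energy, predicted in 3D by Bogoliubov \cite{Bog} and by Lee, Huang and Yang \cite{LHY}, describes this passage in detail.

The leading order of the confined gas was established by Schnee and Yngvason \cite{SY}. The second order in the Gross-Pitaevskii regime was obtained by Boccato, Brennecke, Cenatiempo and Schlein \cite{BBCS} on the 3D unit torus, and by Caraci, Cenatiempo and Schlein \cite{CCS} in 2D. Chen, Wu and Zhang \cite{CWZ} then treated the thin torus. Their proof is, to our knowledge, the only one available. It takes more than a hundred pages, conjugates the Hamiltonian with up to seven unitary operators, and uses the energy and condensation results of \cite{SY} as input.

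On the unit torus there are shorter arguments. Hainzl, Schlein and Triay \cite{HST} streamlined the unitary method, and Reichmann and Triay \cite{RT} extended it to more general potentials. The shortest proof that we know is due to Brooks \cite{Br}, who replaced the conjugations with an algebraic identity and took condensation from the literature. Condensation is a substantial theorem of its own, first proved by Lieb and Seiringer \cite{LS02}; see \cite{BBCO,Ju} for recent approaches. In this paper we prove the energy formula, together with the condensation that it requires, for all thicknesses at once. We quote no result on the Bose gas.

We consider $N$ bosons on the torus $\Lambda_d=(\R/\Z)^2\times(\R/d\Z)$, where $0<d\leq1$. Points are written $x=(\bar x,x_3)$, and $|x|$ is the distance to the origin. The Hamiltonian is
\begin{equation}\label{HN}
H_N=\sum_{j=1}^N-\Delta_j+\sum_{1\leq i<j\leq N}V(x_i-x_j)
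\end{equation}
on $L^2_s(\Lambda_d^N)$, and $E_N$ is its ground state energy. In the model of \cite{CWZ},
\[
V(x)=v_a(x)=a^{-2}v(x/a),\qquad a\ll d,
\]
where $v\geq0$ is radial, supported in a ball of radius $R_0$, and not identically zero. We only need $v$ to be bounded. Its scattering length $\az>0$ is given by $8\pi\az=\int_{\R^3}vf_{\mathrm{sc}}$, where $(-2\Delta+v)f_{\mathrm{sc}}=0$ and $f_{\mathrm{sc}}\to1$ at infinity. The quasi-2D coupling constant is
\begin{equation}\label{g}
g=\Big|\ln(Nd^2)-\frac{d}{a\az}\Big|^{-1}.
\end{equation}
The parameters are divided in \cite{CWZ} into two overlapping ranges. In Regions I and $\mathrm{II}_{\mathrm I}$, one has $Na/d=1$ and $\ln d^{-1}\lesssim N^{1/72}$. In Regions $\mathrm{II}_{\mathrm{III}}$ and III, one has $Ng\sim\az$, and $d$ is exponentially small in a power of $N$.

Integrals, convolutions and $L^p$ norms on $\Lambda_d$ always refer to the \emph{normalized} measure $d^{-1}dx$. Integrals with respect to Lebesgue measure are written $\int_{\R^3}$. We put
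\[
\Md=\operatorname{diag}(1,1,d^{-1}),\qquad\Lambda^*=2\pi\Md\Z^3,\qquad\wh F_k=\int F(x)e^{-ik\cdot x}dx .
\]
Sums over momenta run over $\Lambda^*\setminus\{0\}$ unless indicated otherwise. The Bogoliubov sum is
\begin{equation}\label{Ed}
\cE_d(\mu)=\frac12\sum_k\Big(\sqrt{|k|^4+2\mu k^2}-k^2-\mu+\frac{\mu^2}{2k^2}\Big).
\end{equation}
Constants $C$ and implied constants depend only on $v$ and on the number $A$ in the statements below, and $N$ is always larger than such a constant.

\subsection{Main Theorems}

The first theorem contains \cite[Theorem 1.1]{CWZ}.

\begin{theorem}[For Regions I \& $\mathrm{II}_{\mathrm I}$]\label{thmI}
Let $V=v_a$, $Na/d=1$ and $0<d\leq1$. Then
\begin{equation}\label{EI}
E_N=4\pi(N-1)\az+\mathfrak e_d+E^{(d)}_{Bog}+O\big(N^{-\frac18}+N^{-1}(\ln d)^2\big),
\end{equation}
where $E^{(d)}_{Bog}=\cE_d(8\pi\az)$ and
\begin{equation}\label{ed}
\mathfrak e_d=2\az^2d^2-\lim_{M\to\infty}\sum_{\substack{p\in\Z^3\setminus\{0\}\\|p_1|,|p_2|,|p_3|\leq M}}\frac{4\az^2\cos(d|\Md p|)}{|\Md p|^2}.
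\end{equation}
The limit exists, $\mathfrak e_d=-8\pi\az^2\ln d^{-1}+O(1)$, and $C^{-1}\leq E^{(d)}_{Bog}\leq C$.
\end{theorem}

\begin{remark}
In Regions I and $\mathrm{II}_{\mathrm I}$ the error in \eqref{EI} is $O(N^{-1/8})$. The error in \cite{CWZ} is $O(d^{1/4}\ln d^{-1}+N^{-1/8+1/72})$. We do not need $d\to0$.
\end{remark}

In the other two regions, the second order is expressed in \cite{CWZ} through two Neumann problems, which we now recall. Let $h=N^{-13/2}$. Let $\varphi(x)$ be the Neumann ground state of $-\Delta+\frac12v_a$ on the ball $|x|\leq d/4$, with eigenvalue $\lambda_3$. Put
\[
\sW=\lambda_3\varphi\one_{|x|\leq d/4},\qquad\overline{\sW}(\bar x)=\frac1d\int_{-d/2}^{d/2}\sW(\bar x,x_3)\,dx_3 .
\]
Let $\psi(\bar x)$ be the Neumann ground state of $-\Delta+\overline{\sW}$ on the disc $|\bar x|\leq h$, with eigenvalue $\lambda_2$. Both $\varphi$ and $\psi$ are normalized to equal $1$ on the boundary, and are extended by $1$ to $\Lambda_d$. Define
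\begin{equation}\label{funcs}
\begin{gathered}
\eta=\varphi-1,\qquad\xi=\psi-1,\qquad\sk=\eta\xi,\qquad\sD=(\tfrac12v_a-\sW)\xi,\\
\sY=\lambda_2\psi\one_{|\bar x|\leq h}+(\sW-\overline{\sW})\psi,\qquad\sq=-2\nabla\eta\cdot\nabla\xi-\eta\Delta\xi .
\end{gathered}
\end{equation}
These are $\sqrt d$ times the functions of \cite{CWZ}, with the choice $l=1/4$ made there. Their Fourier coefficients in our normalization are therefore exactly the coefficients used in \cite{CWZ}. Set
\begin{equation}\label{CN}
\mathcal C_N=\wh\sW_0+\sum_k\Big[\wh\sW_k\wh\eta_k+(\wh\sW_k+\wh\sY_k+\wh\sD_k)\wh\xi_k+(2\wh\sY_k+\wh\sD_k+\wh\sq_k)\wh\sk_k\Big],
\end{equation}
\begin{equation}\label{IN}
\begin{aligned}
\mathcal I_N={}&N(N-1)(\mathcal C_N-4\pi g)\\
&+\frac12\sum_k\Big[\sqrt{(k^2+2N\mathcal C_N)^2-4N^2(\wh\sq_k+\wh\sY_k)^2}-k^2-2N\mathcal C_N\Big].
\end{aligned}
\end{equation}

\begin{theorem}[For Regions III \& $\mathrm{II}_{\mathrm{III}}$]\label{thmIII}
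Let $V=v_a$. Suppose that $A^{-1}\leq Ng\leq A$, $d\leq N^{-7}$ and $a/d\leq AN^{-9/10}$. Then
\begin{equation}\label{EIII}
E_N=4\pi N(N-1)g+\mathcal I_N+O(N^{-\frac18}),\qquad\mathcal I_N=-4\pi(Ng)^2\ln N+O(1).
\end{equation}
\end{theorem}

\begin{remark}\
\begin{enumerate}[(1)]
\item This contains \cite[Theorem 1.3]{CWZ}, including its extension to $N(a/d)^{19/18-r}\to0$ with $0<r<1/18$. Indeed, that condition implies $a/d\lesssim N^{-18/19}$. The error there is $O(N(a/d)^{9/8}+(a/d)^{1/8}\ln N)$, which is no smaller than ours because $a\az/d\geq g$. The bound given there for $\mathcal I_N$ is $O(N\sqrt{a/d}+\ln N)$.
\item The square on $\wh\sq_k+\wh\sY_k$ in \eqref{IN} is missing from the displayed statement in \cite{CWZ}. This is a misprint: the square is present in \cite[Proposition 4.6]{CWZ}, from which that statement is derived.
\end{enumerate}
\end{remark}

We deduce both theorems from a single formula. Its parameter is the scattering energy of the torus,
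\begin{equation}\label{gamma}
\gamma=\inf\Big\{\int\big(2|\nabla F|^2+V|F|^2\big):F\in H^1(\Lambda_d),\ \int F=1\Big\}.
\end{equation}
Up to normalization, this is the box scattering length of \cite{HST,Br}.

\begin{theorem}[For All Regions]\label{thmAll}
Let $0<d\leq1$. Let $V\geq0$ be bounded, even, not identically zero, and supported in $\{|x|\leq R\}$. Suppose that
\begin{equation}\label{hyp}
N\gamma\leq A,\qquad NR\leq A,\qquad\int V\leq AN^{-\frac58}.
\end{equation}
Then, with a constant that depends only on $A$,
\begin{equation}\label{main}
|E_N-E_*|\leq CN^{-\frac18},\qquad E_*=\tfrac12N(N-1)\gamma+\cE_d(N\gamma).
\end{equation}
\end{theorem}

For $V=v_a$, the whole crossover from 3D to 2D is contained in the two-body formula
\[
\frac{8\pi}{\gamma}=\frac d{a\az}+4\pi\sigma_d+O\Big(\frac ad\Big),\qquad4\pi\sigma_d=\ln d^{-2}+O(1),
\]
of Lemma \ref{lemgamma}. Here $\sigma_d$ is the regular part of the Green function of $\Lambda_d$ at the origin.

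\subsection{Outline of the Proof}

The proof of Theorem \ref{thmAll} has three steps. All of them use the minimizer of \eqref{gamma}, and no other scattering solution.

First, we write $H_N=E_*+\cB+\cV+\text{remainder}$, where $\cB$ and $\cV$ are sums of squares. The square $\cV$ follows Brietzke, Fournais and Solovej \cite{BFS,FS}; see also \cite{FGJMO}. The idea of correcting the annihilation operators in the kinetic energy by a cubic term with a momentum cutoff, and of using one identity for both bounds, is due to Brooks \cite{Br}. His paper is the closest to this step. Our squares have explicit coefficients and already contain the Bogoliubov diagonalization. They require no Feshbach-Schur map, and no comparison of its matrix elements.

Second, we give a trial state on which $\cB$ and $\cV$ are small. It is the pair state of Girardeau and Arnowitt \cite{GA}, corrected by triples of excitations as in \cite{YY,BCS,BOS}. Only the term linear in the cubic operator is kept. The operators that build the state commute with each other, so no Duhamel expansion or Gronwall argument is needed.

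Third, we show that the ground state has at most $CN^{3/4}$ excited particles on average, which makes the remainder negligible in the lower bound. We combine the ground state representation for a Jastrow function \cite{Ja} with Onsager's positivity argument \cite{On}. The resulting three-body term is controlled by a pointwise bound that comes from the Trotter formula, an idea of Lieb and Seiringer \cite{LS06}. We have not seen condensation proved in this way before. It needs neither Dyson's lemma nor a subdivision into boxes. The proof in \cite{CWZ} passes through optimal condensation and through the excitation spectrum. We do not need these intermediate results, and do not reprove them.

Sections \ref{secFock} and \ref{secScat} are preparatory. In Section \ref{secSquares} we state the three steps as propositions and deduce Theorem \ref{thmAll}. Sections \ref{secI} and \ref{secIII} derive Theorems \ref{thmI} and \ref{thmIII} by two-body computations. The propositions are proved in Sections \ref{secId}, \ref{secTrial} and \ref{secBEC}.

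\section{Fock Space Formalism}\label{secFock}

Let $a_k^*$ and $a_k$ be the bosonic creation and annihilation operators of the mode $e^{ik\cdot x}$, $k\in\Lambda^*$. We write $\langle X\rangle_\phi=\langle\phi,X\phi\rangle$. Operator inequalities are meant as quadratic forms on the symmetric $N$-particle functions in $H^1$. On this space, with $n_0=a_0^*a_0$,
\[
\Np=\sum_ka_k^*a_k=N-n_0 .
\]
For a cutoff $1\leq K\leq\sqrt N$, put $\LL=\{k\in\Lambda^*:0<|k|\leq K\}$ and $\Nh=\sum_{|k|>K}a_k^*a_k$. We split the field into condensate, low and high momenta:
\[
a_<(x)=\sum_{k\in\LL}e^{ik\cdot x}a_k,\qquad a_>(x)=\sum_{|k|>K}e^{ik\cdot x}a_k,
\]
$a_+(x)=a_<(x)+a_>(x)$, and $a(x)=a_0+a_+(x)$. Then
\begin{equation}\label{second}
H_N=\sum_kk^2a_k^*a_k+\frac12\iint V(x-y)\,a(x)^*a(y)^*a(y)a(x)\,dx\,dy .
\end{equation}

We use three elementary bounds. First, $\|a_0\phi\|\leq\sqrt N\|\phi\|$ on states with at most $N$ particles. Second, for $\kappa\in L^2(\Lambda_d^j)$, the operator $a^*(\kappa)=\int\kappa(z_1,\dots,z_j)a_+(z_1)^*\cdots a_+(z_j)^*dz$ satisfies
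\begin{equation}\label{create}
\|a^*(\kappa)\phi\|\leq\|\kappa\|_2\,\|(\Np+j)^{j/2}\phi\| .
\end{equation}
Third, for $k\neq0$, the operator
\begin{equation}\label{rho}
\rho_k=\sum_{p\in\LL\setminus\{k\}}a_{p-k}^*a_p\qquad\text{satisfies}\qquad\|\rho_k\phi\|,\ \|\rho_k^*\phi\|\leq\|\Np\phi\|,
\end{equation}
because it is the second quantization of a contraction on the excited modes. It commutes with $a_0$, $a_0^*$ and $a_{-k}$.

\section{Properties of Scattering Equations}\label{secScat}

\subsection{The Green Function}

The points of $\Lambda^*$ are at least $2\pi$ apart. Hence, uniformly in $d\leq1$, $K\geq1$ and $r\in\Lambda^*$,
\begin{equation}\label{lattice}
\sum_{|k|>K}|k|^{-4}\leq\frac CK,\qquad\sum_{q\in\Lambda^*\setminus\{r\},\ |q|\leq K}|q-r|^{-2}\leq CK .
\end{equation}
Let $\theta^0_t$ be the heat kernel of $\R^3$. The heat kernel and the Green function of $\Lambda_d$ are
\begin{gather*}
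\theta_t(x)=\sum_{k\in\Lambda^*}e^{-tk^2+ik\cdot x}=d\sum_{n\in\Z^2\times d\Z}\theta_t^0(x+n),\\
G(x)=\sum_k\frac{e^{ik\cdot x}}{k^2}=\int_0^\infty(\theta_t(x)-1)\,dt .
\end{gather*}
The second formula for $\theta_t$ gives $\theta_t\geq0$ and $\|\nabla\theta_t\|_1\leq Ct^{-1/2}$. The first gives $|\theta_t-1|+|\nabla\theta_t|\leq Ce^{-t}$ for $t\geq1$. Therefore
\begin{equation}\label{Gbounds}
G\geq-C,\qquad\|\nabla G\|_1\leq C .
\end{equation}

\begin{lemma}\label{lemG}\
\begin{enumerate}[$(1)$]
\item The function $G^{\mathrm{reg}}(x)=G(x)-\frac d{4\pi|x|}$ is smooth for $|x|\leq d/4$. With $\sigma_d=G^{\mathrm{reg}}(0)$, we have there
\[
|G^{\mathrm{reg}}(x)-\sigma_d|\leq C|x|/d,\qquad\sigma_d=\tfrac1{2\pi}\ln d^{-1}+O(1).
\]
\item Let $d/4\leq\ell\leq1/4$. If $|\zeta|\leq M\one_{|\bar x|\leq\ell}$, then $\|G*\zeta\|_\infty\leq C(M\ell^2+|\wh\zeta_0|\ln\ell^{-1})$.
\end{enumerate}
\end{lemma}

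\begin{proof}
(1) Smoothness follows from $\Delta G^{\mathrm{reg}}=1$ in $\{|x|<d/2\}$. We have $G^{\mathrm{reg}}=\int_0^\infty(\theta_t-d\theta_t^0-1)\,dt$. For $t\leq d^2$, sum the bound $\theta_t^0(y)+|y||\nabla\theta_t^0(y)|\leq Ct|y|^{-5}$ over $y=x+n$ with $n\neq0$. This gives
\[
|\theta_t-d\theta_t^0|+d|\nabla(\theta_t-d\theta_t^0)|\leq Cd^{-2}\qquad(|x|\leq d/4).
\]
For $t\geq d^2$ we have $d\theta_t^0\leq Cdt^{-3/2}$ and $d|\nabla\theta_t^0|\leq Cdt^{-2}$. For $d^2\leq t\leq1$, writing $\theta_t$ as a product of three one-dimensional kernels gives
\[
|\nabla\theta_t|\leq Ct^{-3/2},\qquad\theta_t(0)=\Big(\frac1{4\pi t}+O(1)\Big)\big(1+O(e^{-t/d^2})\big).
\]
Integrating in $t$, we obtain $|\nabla G^{\mathrm{reg}}|\leq C/d$ and the formula for $\sigma_d$.

(2) We bound $\sum_k|\wh\zeta_k|/k^2$. If $|k|\leq1/\ell$, then $k_3=0$ and $|\wh\zeta_k|\leq|\wh\zeta_0|+\pi M\ell^3|k|$. These terms contribute at most $C(|\wh\zeta_0|\ln\ell^{-1}+M\ell^2)$. For the others we use Cauchy-Schwarz, $\|\zeta\|_2\leq CM\ell$, and
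\[
\sum_{|k|>1/\ell}|k|^{-4}\leq C\ell^2+C\sum_{k_3\in(2\pi/d)\Z\setminus\{0\}}k_3^{-2}\leq C\ell^2 .\qedhere
\]
\end{proof}

\subsection{Scattering Equation on the Torus}

The minimizer of \eqref{gamma} is $f=\gamma(-2\Delta+V)^{-1}1$. It is even, $C^1$ and strictly positive, and $\Delta f$ is bounded. Put $w=1-f$ and $U=Vf\geq0$. Then
\begin{equation}\label{scat}
\int w=0,\qquad\int U=\gamma,\qquad-2\Delta w=U-\gamma,\qquad\wh w_k=\frac{\wh U_k}{2k^2}\quad(k\neq0).
\end{equation}
Equivalently, $w=\frac12G*U$.

\begin{lemma}\label{lemgamma}
If $V=v_a$ and $8aR_0\leq d$, then
\begin{equation}\label{gammaformula}
\frac{8\pi}\gamma=\frac d{a\az}+4\pi\sigma_d+O\Big(\frac ad\Big).
\end{equation}
\end{lemma}

\begin{proof}
Let $f_0=f_{\mathrm{sc}}(\cdot/a)$, $U_0=v_af_0\geq0$ and $\gamma_0=\int U_0=8\pi a\az/d$. The scattering equation in $\R^3$ says that $\int_{\R^3}\frac{U_0(y)}{4\pi|x-y|}dy=2(1-f_0(x))$. By Lemma \ref{lemG}(1), on the support of $V$,
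\[
G*U_0=2(1-f_0)+\gamma_0\big(\sigma_d+O(a/d)\big).
\]
Insert this and $G*U=2(1-f)$ into the identity $\int U\,(G*U_0)=\int U_0\,(G*U)$. Since $Uf_0=U_0f$, we get $2\gamma+\gamma\gamma_0(\sigma_d+O(a/d))=2\gamma_0$. This is \eqref{gammaformula}.
\end{proof}

Assume now \eqref{hyp}. Since $U$ is even and supported in $\{|x|\leq R\}$, \eqref{scat}, \eqref{lattice} and \eqref{Gbounds} give
\begin{equation}\label{wbounds}
\begin{gathered}
|\wh U_k|\leq\gamma,\qquad|\wh U_k-\gamma|\leq\gamma R^2k^2,\qquad-C\gamma\leq w\leq1,\qquad\|w\|_2\leq C\gamma,\\
\int Uw=2\sum_kk^2\wh w_k^2\leq\gamma .
\end{gathered}
\end{equation}
Put $\omega_k=N\wh w_k$, so that $\omega_0=0$. If $|k|\leq1/R$, then $\omega_k\geq0$. Otherwise $|\omega_k|\leq AR^2$. Thus $\omega_k\geq-1/8$, and we can define
\[
s_k=\tfrac12\big(\sqrt{1+4\omega_k}-1\big),\qquad\alpha_k=\frac{s_k}{1+s_k}.
\]
These coefficients are real and even in $k$. For $k\neq0$ they satisfy
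\begin{equation}\label{coeff}
\begin{gathered}
s_k(1+s_k)=\omega_k,\qquad s_k\geq-\tfrac14,\qquad|\alpha_k|\leq1-C^{-1},\\
|\omega_k|+|s_k|+|\alpha_k|\leq Ck^{-2},\qquad|\omega_k-\alpha_k|\leq C|k|^{-4}.
\end{gathered}
\end{equation}

\begin{lemma}\label{lemshift}
For $q\in\Lambda^*\setminus\{0\}$ we have $\sum_kk^2(\omega_k-\omega_{k+q})^2\leq Cq^2$.
\end{lemma}

\begin{proof}
The sum equals $N^2\|\nabla(\chi w)\|_2^2$, where $\chi=1-e^{-iq\cdot x}$. Integration by parts and \eqref{scat} give
\[
\|\nabla(\chi w)\|_2^2=\int|\nabla\chi|^2w^2+\frac12\int|\chi|^2w(U-\gamma)\leq q^2\|w\|_2^2+q^2R^2\gamma+2\gamma\|w\|_1 .
\]
This is at most $Cq^2N^{-2}$.
\end{proof}

\subsection{The Bogoliubov Sum}

For $y>0$ and $|\nu|\leq\mu+y/2$, let
\[
\Theta(y;\mu,\nu)=\sqrt{(y+\mu)^2-\nu^2}-y-\mu+\frac{\nu^2}{2y},
\]
so that $\cE_d(\mu)=\frac12\sum_k\Theta(k^2;\mu,\mu)$. We have $\Theta=\nu^2y^{-1}\vartheta(\mu/y,\nu/y)$ with
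\[
\vartheta(m,n)=\frac12-\frac1{1+m+\sqrt{(1+m)^2-n^2}} .
\]
The function $\vartheta$ vanishes at the origin, and has bounded gradient on the convex set $\{|n|\leq m+1/2\}$. Hence
\begin{equation}\label{Theta}
|\Theta|\leq C(|\mu|+|\nu|)^3y^{-2},\qquad|\nabla_{\mu,\nu}\Theta|\leq C(|\mu|+|\nu|)^2y^{-2}.
\end{equation}
In particular, $\cE_d$ is bounded and Lipschitz on bounded subsets of $[0,\infty)$, uniformly in $d$. Its summands are positive for $\mu>0$. Finally, $\Theta(k^2;N\wh U_k,N\wh U_k)=2k^2(\omega_k^2-s_k^2)$. So \eqref{Theta}, \eqref{wbounds} and \eqref{lattice} give
\begin{equation}\label{bogconst}
\Big|\sum_kk^2(\omega_k^2-s_k^2)-\cE_d(N\gamma)\Big|\leq C\sum_k|k|^{-4}\min\{1,k^2N^{-2}\}\leq\frac CN .
\end{equation}

\section{The Hamiltonian as a Sum of Squares}\label{secSquares}

In this section and in Sections \ref{secId}--\ref{secBEC} we assume \eqref{hyp}. For $k\neq0$ and $x,y\in\Lambda_d$, define
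\begin{align}
b_k&=(1+s_k)a_k+N^{-1}s_ka_{-k}^*a_0^2,& B_k&=b_k+2\wh w_k\rho_ka_0,\label{defB}\\
\Gamma_{xy}&=a_0\big(a_0+a_<(x)+a_<(y)\big),&\Xi_{xy}&=a(x)a(y)-f(x-y)\Gamma_{xy}.\label{defXi}
\end{align}
The two sums of squares are
\[
\cB=\sum_kk^2B_k^*B_k\geq0,\qquad\cV=\frac12\iint V(x-y)\,\Xi_{xy}^*\Xi_{xy}\,dx\,dy\geq0 .
\]

\begin{proposition}\label{propId}
For $1\leq K\leq\sqrt N$,
\begin{align}
\Np+K\Nh&\leq C\big(\cB+1+N^{-1}\Np^2\big),\label{coercive}\\
\pm\big(H_N-E_*-\cB-\cV\big)&\leq CK^{-1}(\cB+1)+CKN^{-1}(\Np+1)^2.\label{identity}
\end{align}
\end{proposition}
\noindent The proof is given in Section \ref{secId}.

\begin{proposition}\label{propTrial}
For $K=\sqrt N$ there is a symmetric $\Phi\in H^1(\Lambda_d^N)$ with
\[
1\leq\|\Phi\|\leq\|(\Np+1)\Phi\|\leq C,\qquad\langle\cB\rangle_\Phi\leq CN^{-\frac12},\qquad\langle\cV\rangle_\Phi\leq CN^{\frac12}\int V .
\]
\end{proposition}
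\noindent The proof is given in Section \ref{secTrial}.

\begin{proposition}\label{propBEC}
Suppose that $E_N\leq\frac12N^2\gamma+C$. Then there is a normalized symmetric $\phi\in H^1(\Lambda_d^N)$ in the spectral subspace $\{\Np\leq CN^{3/4}\}$ with $\langle H_N\rangle_\phi\leq E_N+CN^{-1/8}$.
\end{proposition}
\noindent The proof is given in Section \ref{secBEC}.

\begin{proof}[Proof of Theorem \ref{thmAll}]
Take $K=\sqrt N$ and evaluate \eqref{identity} in the state of Proposition \ref{propTrial}. This gives $E_N\leq E_*+CN^{-1/8}$. In particular, Proposition \ref{propBEC} applies.

Now take $K=N^{1/8}$, and let $\phi$ be the state of that proposition. In this state $N^{-1}\langle\Np^2\rangle_\phi\leq CN^{-1/4}\langle\Np\rangle_\phi$, so \eqref{coercive} gives $\langle\Np\rangle_\phi\leq C\langle\cB+1\rangle_\phi$. The right side of \eqref{identity} is then at most $CN^{-1/8}\langle\cB+1\rangle_\phi$. Since $\cB$ and $\cV$ are non-negative,
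\[
\langle H_N\rangle_\phi\geq E_*+(1-CN^{-\frac18})\langle\cB\rangle_\phi-CN^{-\frac18}\geq E_*-CN^{-\frac18}.
\]
Hence $E_N\geq E_*-CN^{-1/8}$.
\end{proof}

\section{Proof of the Main Theorem for Region I}\label{secI}

\begin{lemma}\label{lemed}
The limit in \eqref{ed} exists, and $\mathfrak e_d=-16\pi^2\az^2\sigma_d$.
\end{lemma}

\begin{proof}
Let $r=d/(2\pi)$ and $S(x)=G(x)-\frac d{4\pi|x|}\one_{|x|<r}$. Then $S(0)=\sigma_d$. Polar coordinates give $\wh S_0=-r^2/2$ and $\wh S_k=\cos(r|k|)/k^2$ for $k\neq0$, as in \cite{BBCS,CWZ}. Thus the $M$-th term of the sequence that defines $\mathfrak e_d$ is $-16\pi^2\az^2$ times
\begin{equation}\label{Dirichlet}
\int S(x)D_M(x_1)D_M(x_2)D_M(x_3/d)\,dx,\qquad D_M(y)=\frac{\sin((2M+1)\pi y)}{\sin\pi y}.
\end{equation}
We must show that \eqref{Dirichlet} tends to $S(0)$, with $d$ fixed.

By a smooth partition of unity, write $S=S_0+S_1+S_2+S_3$. Here $S_0$ is supported inside $\{|x|<r\}$, and $S_j$ vanishes near $\{x_j=0\}$ for $j=1,2,3$. The function $S_0$ is smooth, so its contribution tends to $S_0(0)=S(0)$. The function $S$ is smooth up to the sphere $|x|=r$ from both sides, and a line meets this sphere at most twice. Hence $S_j$ has uniformly bounded variation in $x_j$, and one integration by parts shows that the integral over $x_j$ is $O(1/M)$. The other two kernels have $L^1$ norms $O(\ln M)$. So the contribution of $S_j$ tends to zero.
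\end{proof}

\begin{proof}[Proof of Theorem \ref{thmI}]
We have $\gamma\leq\int v_a\leq C/N$ and $R=aR_0\leq R_0/N$, so \eqref{hyp} holds. By Lemma \ref{lemgamma},
\[
N\gamma=\frac{8\pi\az}{1+y},\qquad y=\frac{4\pi\az\sigma_d}N+O(N^{-2})\geq-\frac CN .
\]
Since $(1+y)^{-1}=1-y+O(y^2)$ for $y\geq-1/2$, it follows that
\begin{align*}
\tfrac12N(N-1)\gamma&=4\pi(N-1)\az-16\pi^2\az^2\sigma_d+O\big((1+\sigma_d^2)/N\big),\\
\cE_d(N\gamma)&=\cE_d(8\pi\az)+O\big((1+|\sigma_d|)/N\big).
\end{align*}
Theorem \ref{thmAll} and Lemmas \ref{lemed} and \ref{lemG}(1) now give \eqref{EI} and the expansion of $\mathfrak e_d$. The upper bound on $E^{(d)}_{Bog}$ follows from \eqref{Theta}. For the lower bound, keep only the summand $k=(2\pi,0,0)$.
\end{proof}

\section{Proof of the Main Theorem for Region III}\label{secIII}

We work under the assumptions of Theorem \ref{thmIII}, and put $\eps=a/d\leq AN^{-9/10}$. Since $Nd^2<1$, we have $g^{-1}=d/(a\az)+\ln d^{-2}-\ln N$. Hence $\ln d^{-1}\leq CN$, and Lemmas \ref{lemgamma} and \ref{lemG}(1) give
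\begin{equation}\label{gammag}
8\pi/\gamma=g^{-1}+\ln N+O(1).
\end{equation}
In particular $N\gamma\leq C$. Also $\int V\leq C\eps$ and $aR_0\leq d$. So \eqref{hyp} holds, and it remains to compare \eqref{IN} with $E_*$.

The reason for their agreement is that $\mathcal C_N$ is essentially the energy of the single function $\varphi\psi$. Put
\[
\sL=-\Delta+\tfrac12V,\qquad F=\varphi\psi=\varphi+\xi+\sk,\qquad Z=\sY+\sq .
\]
The two Neumann equations say that $\sL\varphi=\sW$ and $(-\Delta+\sW)\psi=\sY$. With \eqref{funcs}, they give
\begin{equation}\label{Lrelations}
\sL\varphi=\sW,\qquad\sL\xi=\sY-\sW+\sD,\qquad\sL\sk=\sq-\sD,\qquad\sL F=Z .
\end{equation}

\begin{lemma}\label{lemZ}
We have $0<\varphi,\psi\leq2$. The functions $\sW,\sY,\sD,\sq$ are supported in $\{|\bar x|\leq h\}$ and have $L^1$ norms $O(\eps)$. Moreover, $\|G*Z\|_\infty\leq CN^{-4/5}$.
\end{lemma}

\begin{proof}
A constant trial function gives $0\leq\lambda_3\leq C\eps d^{-2}$. The positive radial function $\varphi$ satisfies
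\[
r^2\varphi'(r)=\int_0^r\big(\tfrac12V-\lambda_3\big)\varphi\,s^2ds .
\]
Thus $\varphi'(r)\geq-\lambda_3r\max\varphi$. Integrating up to $r=d/4$ gives $\max\varphi\leq1+C\eps\max\varphi$, so $\varphi\leq2$. The same formula now gives $|\varphi'(r)|\leq C\min\{a^{-1},ar^{-2}\}$. Therefore
\[
|\nabla\eta|\leq C/|x|,\qquad|\eta|\leq Ca/|x|,\qquad0\leq\sW,\overline{\sW}\leq C\eps d^{-2}\one_{|\bar x|\leq d/4}.
\]
In the same way, $0\leq\lambda_2\leq C\eps h^{-2}$, and $r\psi'(r)=\int_0^r(\overline{\sW}-\lambda_2)\psi\,s\,ds$ yields
\[
\psi\leq2,\qquad|\Delta\psi|\leq C\eps d^{-2},\qquad|\nabla\psi|\leq C\eps d^{-2}|\bar x| .
\]
Hence $|\sq|\leq C\eps d^{-2}\one_{|x|\leq d/4}$, and the $L^1$ bounds follow.

Write $Z=Z_1+Z_2$ with $Z_1=\lambda_2\psi\one_{|\bar x|\leq h}$ and $Z_2=(\sW-\overline{\sW})\psi+\sq$. Then $|Z_1|\leq C\eps h^{-2}\one_{|\bar x|\leq h}$ and $|Z_2|\leq C\eps d^{-2}\one_{|\bar x|\leq d/4}$. Since $\psi$ does not depend on $x_3$, an integration by parts gives
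\[
\Big|\int Z_2\Big|=\Big|\int\sq\Big|=\Big|\int\eta\Delta\psi\Big|\leq C\eps d^{-2}\|\eta\|_1\leq C\eps^2 .
\]
Lemma \ref{lemG}(2) now yields $\|G*Z\|_\infty\leq C(\eps\ln h^{-1}+\eps^2\ln d^{-1})\leq CN^{-4/5}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmIII}]
Expanding $F=\varphi+\xi+\sk$ and using \eqref{Lrelations}, we find
\[
\langle F,\sL F\rangle=\int\big[\sW(1+\eta)+(\sW+\sY+\sD)\xi+(2\sY+\sD+\sq)\sk\big].
\]
By Parseval's identity, this differs from \eqref{CN} only by the terms with $k=0$. The means of $\eta$, $\xi$ and $\sk$ are $O(h^2)$. So
\[
\mathcal C_N=\langle F,\sL F\rangle+O(h^2),\qquad m:=\int F=1+O(h^2).
\]

Write $F=mf+\delta$, so that $\int\delta=0$. Since $\sL f=\gamma/2$,
\[
\langle F,\sL F\rangle=\tfrac12m^2\gamma+\langle\delta,\sL\delta\rangle,\qquad\langle\delta,\sL\delta\rangle=\max_{\int\zeta=0}\big(2\langle\zeta,Z\rangle-\langle\zeta,\sL\zeta\rangle\big),
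\]
where $\zeta$ is real. Let $\Sigma=\sum_k\wh Z_k^2/k^2=\langle Z,G*Z\rangle$. Dropping $V$ shows that the maximum is at most $\Sigma$. Choosing $\zeta=G*Z$ shows that it is at least $\Sigma-\frac12\|G*Z\|_\infty^2\int V$. By Lemma \ref{lemZ},
\begin{equation}\label{CNgamma}
\mathcal C_N=\tfrac12\gamma+\Sigma+O(N^{-\frac52}),\qquad0\leq\Sigma\leq\|Z\|_1\|G*Z\|_\infty\leq CN^{-\frac{17}{10}}.
\end{equation}

Put $\mu=2N\mathcal C_N$ and $\nu_k=2N\wh Z_k$. Then \eqref{IN} reads
\begin{equation}\label{INrewrite}
4\pi N(N-1)g+\mathcal I_N=N(N-1)\mathcal C_N-N^2\Sigma+\frac12\sum_k\Theta(k^2;\mu,\nu_k).
\end{equation}
By \eqref{CNgamma}, the first two terms on the right add up to $\frac12N(N-1)\gamma+O(N^{-1/2})$, and $\mu=N\gamma+O(N^{-1/2})$. Next,
\[
\wh Z_0=\int fZ+\int wZ=\tfrac12m\gamma+\tfrac12\int U\,(G*Z)=\tfrac12\gamma+O(N^{-\frac95}),
\]
and $|\wh Z_k-\wh Z_0|\leq C\eps h|k|$ because of the support of $Z$. Thus $\nu_k=N\gamma+O(N^{-1/2})$ for $|k|\leq N$. For $|k|>N$ we only use $|\nu_k|\leq CN\eps\leq CN^{1/10}$. In both cases $|\nu_k|\leq\mu+k^2/2$. By \eqref{Theta} and \eqref{lattice}, the last term of \eqref{INrewrite} is $\cE_d(N\gamma)+O(N^{-1/2})$. Therefore
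\[
4\pi N(N-1)g+\mathcal I_N=E_*+O(N^{-\frac12}),
\]
and Theorem \ref{thmAll} gives the first part of \eqref{EIII}. The second part follows because $\cE_d(N\gamma)=O(1)$, while $\gamma/2=4\pi g-4\pi g^2\ln N+O(g^2)$ by \eqref{gammag}.
\end{proof}

\section{Completion of the Squares for All Regions}\label{secId}

In this section we prove Proposition \ref{propId}.

\subsection{Proof of \texorpdfstring{\eqref{coercive}}{the Coercivity Bound}}

By \eqref{defB}, \eqref{rho}, \eqref{coeff} and $\|a_{-k}^*\phi\|\leq\|a_{-k}\phi\|+\|\phi\|$,
\[
(1+s_k)\|a_k\phi\|-|s_k|\|a_{-k}\phi\|\leq\|B_k\phi\|+Ck^{-2}\big(\|\phi\|+N^{-\frac12}\|\Np\phi\|\big).
\]
Add the same inequality for $-k$, and use $1+s_k-|s_k|\geq1/2$. This gives
\[
a_k^*a_k\leq C\big(B_k^*B_k+B_{-k}^*B_{-k}\big)+C|k|^{-4}\big(1+N^{-1}\Np^2\big).
\]
Summing over $k\neq0$, and then over $|k|>K$, we obtain \eqref{coercive} from \eqref{lattice}.

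\subsection{Proof of \texorpdfstring{\eqref{identity}}{the Identity}}

We expand $\cV$ and $\cB$, and subtract them from $H_N$. Put
\[
\mathfrak n=a_0^{*2}a_0^2=N(N-1)-2N\Np+\Np(\Np+1),
\]
\[
\mathcal X=\frac12\sum_k\wh U_ka_k^*a_{-k}^*a_0^2+\sum_k\wh U_ka_k^*\rho_ka_0,\qquad T=2U-Uf=U+Uw .
\]

By \eqref{defXi}, the interaction in \eqref{second} equals
\[
\cV+\frac12\iint U(x-y)\Big[\big(a(x)a(y)\big)^*\Gamma_{xy}+\Gamma_{xy}^*a(x)a(y)-f(x-y)\Gamma_{xy}^*\Gamma_{xy}\Big]dx\,dy .
\]
Insert
\begin{equation}\label{aa}
a(x)a(y)=\Gamma_{xy}+a_0\big(a_>(x)+a_>(y)\big)+a_+(x)a_+(y).
\end{equation}
The terms with $a_0a_>$ vanish by conservation of momentum. The terms with $a_+a_+$ give $\mathcal X+\mathcal X^*$. What is left is $\frac12\iint T(x-y)\Gamma_{xy}^*\Gamma_{xy}$. Hence
\begin{equation}\label{HminusV}
H_N-\cV=\sum_kk^2a_k^*a_k+\tfrac12\wh T_0\,\mathfrak n+n_0\sum_{p\in\LL}(\wh T_0+\wh T_p)a_p^*a_p+\mathcal X+\mathcal X^* .
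\end{equation}

To expand $\cB$, we use the relations
\[
2k^2\wh w_k=\wh U_k,\qquad2k^2s_k(1+s_k)=N\wh U_k,\qquad k^2\big((1+s_k)^2+s_k^2\big)=k^2+N\wh U_k,
\]
together with $\sum_k\wh U_k^2/k^2=2\int Uw$ and
\[
\rho_k^*\rho_k=\sum_{p\in\LL\setminus\{k\}}a_p^*a_p+\sum_{p,q\in\LL\setminus\{k\}}a_q^*a_{p-k}^*a_{q-k}a_p .
\]
The result is
\begin{equation}\label{Bexp}
\begin{aligned}
\cB={}&\sum_k(k^2+N\wh U_k)a_k^*a_k+\frac{\mathfrak n}{N^2}\sum_kk^2s_k^2+n_0\sum_{p\in\LL}\Big(2\int Uw-\frac{\wh U_p^2}{p^2}\Big)a_p^*a_p\\
&+\mathcal X+\mathcal X^*+\cR_2+\cR_3+\cR_3^*+\cR_4,
\end{aligned}
\end{equation}
where
\begin{align*}
\cR_2&=\big(N^{-2}\mathfrak n-1\big)\sum_kk^2s_k^2\,a_k^*a_k,\\
\cR_3&=\sum_k\wh U_ks_k\big(a_k^*\rho_k+N^{-1}a_0^{*2}\rho_ka_{-k}\big)a_0,\\
\cR_4&=n_0\sum_k\frac{\wh U_k^2}{k^2}\sum_{p,q\in\LL\setminus\{k\}}a_q^*a_{p-k}^*a_{q-k}a_p .
\end{align*}

Subtract \eqref{Bexp} from \eqref{HminusV}. The kinetic energy and $\mathcal X+\mathcal X^*$ cancel. Since $\wh T_0=\gamma+\int Uw=\gamma+2N^{-2}\sum_kk^2\omega_k^2$, we are left with
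\begin{equation}\label{difference}
\begin{aligned}
H_N-\cB-\cV={}&\Big[\frac\gamma2\,\mathfrak n+\frac{\mathfrak n}{N^2}\sum_kk^2(\omega_k^2-s_k^2)\Big]+\Big[n_0\sum_{p\in\LL}t_p\,a_p^*a_p-N\sum_k\wh U_ka_k^*a_k\Big]\\
&-\cR_2-\cR_3-\cR_3^*-\cR_4,
\end{aligned}
\end{equation}
where $t_p=\gamma+\wh U_p+\wh{(Uw)}_p-\wh{(Uw)}_0+\wh U_p^2/p^2$.

By \eqref{bogconst}, the first bracket is $E_*-N\gamma\Np+O(N^{-1}(\Np+1)^2)$. For $p\in\LL$ we have $R^2p^2\leq C/N$. The function $Uw$ is even, supported in $\{|x|\leq R\}$, and has $L^1$ norm at most $\gamma$. So $t_p=2\gamma+O(N^{-2})$ and $\wh U_p=\gamma+O(N^{-2})$ for $p\in\LL$. The second bracket is therefore $N\gamma\Np+O(\Nh+N^{-1}(\Np+1)^2)$, and the terms $N\gamma\Np$ cancel.

It remains to bound the three remainders. First, $\pm\cR_2\leq CN^{-1}(\Np+1)^2$. Next, by \eqref{rho} and $\sum_ks_k^2\leq C$,
\begin{align*}
|\langle\cR_3\rangle_\phi|&\leq C\gamma\sqrt N\,\|\Np\phi\|\sum_k|s_k|\|a_k\phi\|\leq CN^{-\frac12}\|\Np\phi\|\|\Np^{1/2}\phi\|\\
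&\leq C\big\langle K^{-1}\Np+KN^{-1}\Np^2\big\rangle_\phi .
\end{align*}
Finally, Cauchy-Schwarz, the substitution $r=q-k$, and \eqref{lattice} give
\[
|\langle\cR_4\rangle_\phi|\leq N\gamma^2\sum_{p\in\LL}\sum_{r\neq0}\|a_pa_r\phi\|^2\sum_{q\in\LL\setminus\{r\}}|q-r|^{-2}\leq CKN^{-1}\langle\Np^2\rangle_\phi .
\]
Altogether,
\[
\pm(H_N-E_*-\cB-\cV)\leq C\Nh+CK^{-1}\Np+CKN^{-1}(\Np+1)^2,
\]
and \eqref{identity} follows from \eqref{coercive}.\hfill$\Box$

\section{The Trial State for All Regions}\label{secTrial}

In this section we prove Proposition \ref{propTrial}, so $K=\sqrt N$. Let $\Omega_0\equiv1$ be the pure condensate of $N$ particles. Put $\alpha_q^<=\alpha_q\one_{q\in\LL}$ and
\[
\cT_2=\frac1{2N}\sum_k\alpha_ka_k^*a_{-k}^*a_0^2,\qquad\cT_3=\frac1{N^2}\sum_{p,q,\,p+q\neq0}\alpha_q^<\omega_p\,a_q^*a_p^*a_{-p-q}^*a_0^3 .
\]
The trial state is
\[
\Phi=(1+\cT_3)\Omega,\qquad\Omega=e^{-\cT_2}\Omega_0 .
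\]
The exponential series terminates, and $\|\Phi\|\geq\langle\Omega_0,\Phi\rangle=1$. The operators $a_0$ and $a_k^*$ with $k\neq0$ all commute with each other. Hence
\begin{equation}\label{annihilate}
a_k\Omega=-N^{-1}\alpha_ka_{-k}^*a_0^2\,\Omega,\qquad\text{that is,}\qquad b_k\Omega=0 .
\end{equation}

Since $\|a_0^{2n}\Omega_0\|\leq N^n$, the component of $\Omega$ with $2n$ excitations has norm at most that of the corresponding component of $\exp(-\frac12\sum_k\alpha_ka_k^*a_{-k}^*)$ applied to the vacuum. Summing a geometric series for each pair $\{k,-k\}$ gives
\[
\langle t^{\Np}\rangle_\Omega\leq\prod_{k\neq0}(1-t^2\alpha_k^2)^{-1/2}\leq C
\]
for some fixed $t>1$, by \eqref{coeff}. So all moments of $\Np$ in $\Omega$ are bounded.

We say that a vector is $O(\lambda)$ if its norm is at most $C\lambda$. The moment bounds and \eqref{create} give the following rule, which we use throughout. A fixed product of operators $a^*(\kappa_i)$, powers of $\Np$, and $m$ factors $a_0$, applied to $\Omega$, is $O(N^{m/2}\prod_i\|\kappa_i\|_2)$. For example,
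\begin{equation}\label{T3small}
(\Np+1)\cT_3\Omega=O(N^{-\frac12}),\qquad(\Np+1)\Phi=O(1).
\end{equation}
Since $w\in H^1$, the kernels of $\cT_2$ and $\cT_3$ belong to $H^1$, and so does $\Phi$.

\subsection{The Kinetic Squares}

By \eqref{annihilate},
\[
B_k\Phi=(1+s_k)[a_k,\cT_3]\Omega+2\wh w_k\rho_ka_0\Omega+2\wh w_k\rho_ka_0\cT_3\Omega .
\]
By \eqref{rho}, \eqref{wbounds} and \eqref{T3small}, the last term satisfies
\[
\sum_kk^2\|2\wh w_k\rho_ka_0\cT_3\Omega\|^2\leq C\gamma N\|\Np\cT_3\Omega\|^2\leq C/N .
\]
For the first two terms, a direct computation and \eqref{annihilate} give
\begin{align*}
[a_k,\cT_3]&=N^{-2}\sum_{q\neq0,-k}\big(\alpha_q^<(\omega_k+\omega_{k+q})+\alpha_k^<\omega_q\big)a_q^*a_{-k-q}^*a_0^3,\\
2\wh w_k\rho_ka_0\Omega&=-2N^{-2}\sum_{q\neq0,-k}\alpha_q^<\omega_k\,a_q^*a_{-k-q}^*a_0^3\,\Omega .
\end{align*}
So these two terms add up to $N^{-2}\sum_{q\neq0,-k}\beta_{k,q}a_q^*a_{-k-q}^*a_0^3\Omega$, where
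\[
\beta_{k,q}=\alpha_q^<(\omega_{k+q}-\omega_k)+s_k\alpha_q^<(\omega_k+\omega_{k+q})+\one_{k\in\LL}\,s_k\omega_q .
\]
We use Lemma \ref{lemshift} for the first term of $\beta_{k,q}$, and $k^2s_k^2\leq C$ for the second. With \eqref{coeff} and \eqref{lattice}, this gives
\[
\sum_{k,q}k^2\beta_{k,q}^2\leq C\sum_{q\in\LL}q^2\alpha_q^2+C+C\sum_{k\in\LL}k^2s_k^2\leq CK .
\]
Hence $\langle\cB\rangle_\Phi\leq CK/N=CN^{-1/2}$. By \eqref{coercive}, we also obtain
\begin{equation}\label{high}
\langle\Nh\rangle_\Phi\leq C/K .
\end{equation}

\subsection{The Potential Squares}

It suffices to show that $\|\Xi_{xy}\Phi\|^2\leq C\sqrt N$, uniformly in $x$ and $y$. Put $\cT_j^x=[a_+(x),\cT_j]$ and $\cT_j^{xy}=[a_+(x),\cT_j^y]$. Moving $a_+(x)a_+(y)$ to the right gives
\begin{equation}\label{leibniz}
a_+(x)a_+(y)\Phi=\big(\cT_2^x\cT_2^y-\cT_2^{xy}\big)\Phi+\big(\cT_3^{xy}-\cT_3^x\cT_2^y-\cT_3^y\cT_2^x\big)\Omega .
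\end{equation}
Let $\alpha(x)$ and $\alpha^<(x)$ be the mean-zero functions with Fourier coefficients $\alpha_k$ and $\alpha_k^<$. By \eqref{coeff} and \eqref{lattice},
\[
\|\alpha\|_2+\|\alpha^<\|_2+\|Nw\|_2\leq C,\qquad\|\alpha-Nw\|_\infty\leq C,\qquad\|\alpha^<\|_\infty\leq CK .
\]
We have $\cT_2^x=N^{-1}a^*(\alpha(\cdot-x))a_0^2$ and $\cT_2^{xy}=N^{-1}\alpha(x-y)a_0^2$. Hence
\begin{equation}\label{pairpart}
\big(\cT_2^x\cT_2^y-\cT_2^{xy}\big)\Phi=-w(x-y)a_0^2\Phi+O(1).
\end{equation}

Next, $\cT_3=N^{-2}a^*(\kappa)a_0^3$ with
\[
\kappa(z_1,z_2,z_3)=N\alpha^<(z_1-z_3)\,w(z_2-z_3)-N(\alpha^<*w)(z_1-z_2).
\]
The last term is bounded by $C$. The kernel $\kappa$ has mean zero in each variable. So $\cT_3^x$ and $\cT_3^{xy}$ are obtained by fixing one or two of its variables at $x$ and $y$, in all possible ways. With one variable fixed, $\kappa$ has $L^2$ norm $O(1)$. Thus $\cT_3^x\cT_2^y\Omega$ and $\cT_3^y\cT_2^x\Omega$ are $O(N^{-1/2})$. With two variables fixed, its $L^2$ norm is $O(K)$, unless the fixed variables are $z_2$ and $z_3$. Keeping these two exceptional terms, we find
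\begin{equation}\label{triplepart}
\begin{aligned}
\cT_3^{xy}\Omega&=N^{-1}w(x-y)\,a^*\big(\alpha^<(\cdot-x)+\alpha^<(\cdot-y)\big)a_0^3\Omega+O(KN^{-\frac12})\\
&=-w(x-y)\,a_0\big(a_<(x)+a_<(y)\big)\Omega+O(1).
\end{aligned}
\end{equation}
The second line uses \eqref{annihilate}.

By \eqref{aa}, $\Xi_{xy}=a_+(x)a_+(y)+a_0(a_>(x)+a_>(y))+w(x-y)\Gamma_{xy}$. Inserting \eqref{leibniz}, \eqref{pairpart} and \eqref{triplepart}, we obtain
\[
\Xi_{xy}\Phi=a_0\big(a_>(x)+a_>(y)\big)\Phi+w(x-y)\,a_0\big(a_<(x)+a_<(y)\big)\cT_3\Omega+O(1).
\]
The vectors $\Phi$ and $\cT_3\Omega$ are translation invariant. Hence $\|a_>(x)\Phi\|^2=\langle\Nh\rangle_\Phi$ and $\|a_<(x)\cT_3\Omega\|^2\leq\langle\Np\rangle_{\cT_3\Omega}$. By \eqref{high}, \eqref{T3small} and $|w|\leq1$, we conclude that $\|\Xi_{xy}\Phi\|^2\leq CN/K=C\sqrt N$.\hfill$\Box$

\section{Condensation for All Regions}\label{secBEC}

In this section we prove Proposition \ref{propBEC}. For $n\leq N$, let $H_n$ be the $n$-particle Hamiltonian with the same potential $V$. By the Perron-Frobenius theorem, its bosonic ground state energy $E_n$ is the bottom of its spectrum on all of $L^2(\Lambda_d^n)$, and its normalized ground state $\Psi_n$ can be taken positive. We write $\Psi=\Psi_N$. Let $P_j$ denote the average over $x_j$, and $Q_j=1-P_j$, so that $\Np=\sum_jQ_j$.

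\subsection{A Pointwise Bound}

\begin{lemma}\label{lempoint}
There is a function $\Psi^\sharp(x_4,\dots,x_N)$ with $0\leq\Psi\leq\Psi^\sharp$ and $\|\Psi^\sharp\|_2\leq C$.
\end{lemma}

\begin{proof}
We first show that $E_n-E_{n-1}\leq C$ for $2\leq n\leq N$, with a nearest neighbor trial function as in \cite{Dy}. Put $f_*=\min\{2f,1\}$ and $J=\min_{j<n}f_*(x_n-x_j)$. Almost everywhere, $\sum_{i\leq n}|\nabla_iJ|^2\leq2\sum_{j<n}|\nabla f_*(x_n-x_j)|^2$. Using the equation for $\Psi_{n-1}$ and integrating first over $x_n$, we get
\begin{align*}
\langle H_n-E_{n-1}\rangle_{J\Psi_{n-1}}&=\int\Psi_{n-1}^2\Big(\sum_{i\leq n}|\nabla_iJ|^2+\sum_{j<n}V(x_n-x_j)J^2\Big)\\
&\leq N\int\big(2|\nabla f_*|^2+Vf_*^2\big)\leq4N\gamma .
\end{align*}
By \eqref{wbounds} and Chebyshev's inequality,
\begin{equation}\label{badset}
\text{the set }\{f<1/2\}=\{w>1/2\}\text{ has measure at most }C\gamma^2 .
\end{equation}
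Hence $\|J\Psi_{n-1}\|^2\geq1-CN\gamma^2\geq1/2$, and $E_n-E_{n-1}\leq8N\gamma$.

Now drop all interactions that involve the first three particles. Since $V\geq0$ and $\Psi\geq0$, the Trotter product formula gives, pointwise,
\begin{align*}
\Psi=e^{E_N}e^{-H_N}\Psi&\leq e^{E_N}e^{-H_{N-3}}e^{\Delta_1+\Delta_2+\Delta_3}\Psi\\
&\leq e^{E_N}\|\theta_1\|_\infty^3\,e^{-H_{N-3}}P_1P_2P_3\Psi=:\Psi^\sharp .
\end{align*}
Here $H_{N-3}$ acts on $x_4,\dots,x_N$. Finally, $\|\Psi^\sharp\|_2\leq Ce^{E_N-E_{N-3}}\leq C$.
\end{proof}

\subsection{The Number of Excited Particles}

\begin{lemma}\label{lemBEC}
If $E_N\leq\frac12N^2\gamma+C$, then $\langle\Np\rangle_\Psi\leq CN^{3/4}$.
\end{lemma}

\begin{proof}
Let $t=N^{-1/2}$, and choose $C_0$ such that $w\geq-C_0\gamma$. We remove the long range part of $w$ by setting
\[
F=f+\theta_t*w+C_0\gamma=1+C_0\gamma-\frac12\int_0^t(\theta_s*U-\gamma)\,ds .
\]
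The two expressions agree by \eqref{scat}. They show that
\begin{equation}\label{Fprop}
\begin{gathered}
0<f\leq F\leq1+C\gamma,\qquad\|\nabla F\|_1\leq C\gamma\sqrt t,\\
(V-2\Delta)F=V(F-f)+\theta_t*U\geq\theta_t*U\geq0 .
\end{gathered}
\end{equation}
Put $u=\nabla F/F$. Then $2\|u\|_2^2=2\int\Delta F/F\leq\int V$. We split the integral of $|u|$ according to whether $f\geq1/2$, and use \eqref{badset}:
\begin{equation}\label{uL1}
\|u\|_1\leq2\|\nabla F\|_1+C\gamma\|u\|_2\leq CN^{-\frac54}.
\end{equation}

Write $u_{ij}=u(x_i-x_j)$ and $D_i=\nabla_i-\sum_{j\neq i}u_{ij}$. Expand the squares, integrate by parts, and use $\operatorname{div}u+|u|^2=\Delta F/F$. This gives
\begin{equation}\label{gsr}
\sum_i\|D_i\Psi\|^2=E_N-\Big\langle\sum_{i<j}\frac{(V-2\Delta)F}F(x_i-x_j)\Big\rangle_\Psi+\Big\langle\sum_{i,j,l\text{ distinct}}u_{ij}\cdot u_{il}\Big\rangle_\Psi .
\end{equation}
By Lemma \ref{lempoint} and \eqref{uL1}, the last term is at most $CN^3\|u\|_1^2\leq CN^{1/2}$.

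For the two-body term, \eqref{wbounds} gives
\[
\|\theta_t*U-\gamma\theta_t\|_\infty\leq\gamma R^2\sum_kk^2e^{-tk^2}\leq C\gamma R^2t^{-\frac52}\leq CN^{-\frac74}.
\]
Moreover, $\theta_t(0)\leq Ct^{-3/2}$, and so
\[
\sum_{i<j}\theta_t(x_i-x_j)=\frac12\sum_{k\in\Lambda^*}e^{-tk^2}\Big|\sum_je^{ik\cdot x_j}\Big|^2-\frac N2\theta_t(0)\geq\frac{N^2}2-CN^{\frac74}.
\]
By \eqref{Fprop}, the two-body sum in \eqref{gsr} is therefore at least $\frac12N^2\gamma-CN^{3/4}$. Hence $\|D_1\Psi\|^2\leq CN^{-1/4}$.

Finally, let $\zeta=\nabla_1(-\Delta_1)^{-1}Q_1\Psi$, which is the convolution of $\Psi$ with $\nabla G$ in the variable $x_1$. Then $\|\zeta\|\leq\|Q_1\Psi\|$. By \eqref{Gbounds} and Lemma \ref{lempoint}, we also have $|\zeta|\leq C\Psi^\sharp$. Therefore
\begin{align*}
\|Q_1\Psi\|^2=\langle\zeta,\nabla_1\Psi\rangle&=\langle\zeta,D_1\Psi\rangle+(N-1)\langle\zeta,u_{12}\Psi\rangle\\
&\leq\|Q_1\Psi\|\|D_1\Psi\|+CN\|u\|_1 .
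\end{align*}
With \eqref{uL1}, this gives $\langle\Np\rangle_\Psi=N\|Q_1\Psi\|^2\leq CN^{3/4}$.
\end{proof}

\subsection{Proof of Proposition \ref{propBEC}}

We localize in the number of excited particles, as in \cite{LNSS}. By Lemma \ref{lemBEC}, we can take $M=CN^{3/4}$ with $\langle\Np\rangle_\Psi\leq M/2$. Let $\chi(n)=\min\{1,(2-n/M)_+\}$, and abbreviate $\chi=\chi(\Np)$ and $V_{12}=V(x_1-x_2)$. The vector $\chi\Psi$ lies in the subspace $\{\Np\leq2M\}$, and $\|\chi\Psi\|^2\geq1/2$ by Markov's inequality. Since $\Psi$ is an eigenvector and $\chi$ commutes with the kinetic energy,
\begin{equation}\label{IMS}
\langle H_N-E_N\rangle_{\chi\Psi}=\tfrac12\big\langle[\chi,[H_N,\chi]]\big\rangle_\Psi=\tfrac14N(N-1)\big\langle[\chi,[V_{12},\chi]]\big\rangle_\Psi .
\end{equation}

Let $\mathcal N'=\sum_{j\geq3}Q_j$. Then $\chi=\chi(\mathcal N')+\chi_1$, where
\[
\chi_1=\big(\chi(\mathcal N'+1)-\chi(\mathcal N')\big)(Q_1P_2+P_1Q_2)+\big(\chi(\mathcal N'+2)-\chi(\mathcal N')\big)Q_1Q_2 .
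\]
The operator $\chi(\mathcal N')$ commutes with $V_{12}$ and with $\chi_1$. So we may replace $\chi$ by $\chi_1$ in the last double commutator of \eqref{IMS}. Consider the norm
\[
\|\phi\|_\sharp=\operatorname*{ess\,sup}_{x_1,x_2}\|\phi(x_1,x_2,\cdot)\|_2 .
\]
The averages $P_1$ and $P_2$ are contractions for this norm, so $\|\chi_1\phi\|_\sharp\leq CM^{-1}\|\phi\|_\sharp$. Moreover, $|\langle\phi,V_{12}\phi'\rangle|\leq\|\phi\|_\sharp\|\phi'\|_\sharp\int V$, and $\|\Psi\|_\sharp\leq C$ by Lemma \ref{lempoint}. Hence \eqref{IMS} is at most $CN^2M^{-2}\int V\leq CN^{-1/8}$. The state $\phi=\chi\Psi/\|\chi\Psi\|$ has the required properties.\hfill$\Box$

\begin{thebibliography}{99}

\bibitem{BCS} G.~Basti, S.~Cenatiempo, and B.~Schlein. A new second-order upper bound for the ground state energy of dilute Bose gases. \emph{Forum Math. Sigma}, 9:e74, 2021.

\bibitem{BBCS} C.~Boccato, C.~Brennecke, S.~Cenatiempo, and B.~Schlein. Bogoliubov theory in the Gross-Pitaevskii limit. \emph{Acta Math.}, 222:219--335, 2019.

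\bibitem{Bog} N.~N. Bogoliubov. On the theory of superfluidity. \emph{J. Phys. (USSR)}, 11:23--32, 1947.

\bibitem{BBCO} C.~Brennecke, M.~Brooks, C.~Caraci, and J.~Oldenburg. A short proof of Bose-Einstein condensation in the Gross-Pitaevskii regime and beyond. \emph{Ann. Henri Poincar\'e}, 2025. arXiv:2401.00784.

\bibitem{BFS} B.~Brietzke, S.~Fournais, and J.~P. Solovej. A simple 2nd order lower bound to the energy of dilute Bose gases. \emph{Comm. Math. Phys.}, 376:323--351, 2020.

\bibitem{Br} M.~Brooks. Diagonalizing Bose gases in the Gross-Pitaevskii regime and beyond. arXiv:2310.11347.

\bibitem{BOS} M.~Brooks, J.~Oldenburg, and D.~Saint Aubin. A note on the construction of trial states for the dilute Bose gas. arXiv:2605.06844.

\bibitem{CCS} C.~Caraci, S.~Cenatiempo, and B.~Schlein. The excitation spectrum of two-dimensional Bose gases in the Gross-Pitaevskii regime. \emph{Ann. Henri Poincar\'e}, 24, 2023.

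\bibitem{CWZ} X.~Chen, J.~Wu, and Z.~Zhang. The second order 2D behaviors of a 3D Bose gas in the Gross-Pitaevskii regime. arXiv:2401.15540.

\bibitem{Dy} F.~J. Dyson. Ground-state energy of a hard-sphere gas. \emph{Phys. Rev.}, 106:20--26, 1957.

\bibitem{FGJMO} S.~Fournais, T.~Girardot, L.~Junge, L.~Morin, and M.~Olivieri. Lower bounds on the energy of the Bose gas. arXiv:2305.00797.

\bibitem{FS} S.~Fournais and J.~P. Solovej. The energy of dilute Bose gases. \emph{Ann. of Math.}, 192:893--976, 2020.

\bibitem{GA} M.~Girardeau and R.~Arnowitt. Theory of many-boson systems: pair theory. \emph{Phys. Rev.}, 113:755--761, 1959.

\bibitem{HST} C.~Hainzl, B.~Schlein, and A.~Triay. Bogoliubov theory in the Gross-Pitaevskii limit: a simplified approach. \emph{Forum Math. Sigma}, 10:e90, 2022.

\bibitem{Ja} R.~Jastrow. Many-body problem with strong forces. \emph{Phys. Rev.}, 98:1479--1484, 1955.

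\bibitem{Ju} L.~Junge. Propagation of condensation via Neumann localization in the dilute Bose gas. arXiv:2603.20776.

\bibitem{LHY} T.~D. Lee, K.~Huang, and C.~N. Yang. Eigenvalues and eigenfunctions of a Bose system of hard spheres and its low-temperature properties. \emph{Phys. Rev.}, 106:1135--1145, 1957.

\bibitem{LNSS} M.~Lewin, P.~T. Nam, S.~Serfaty, and J.~P. Solovej. Bogoliubov spectrum of interacting Bose gases. \emph{Comm. Pure Appl. Math.}, 68:413--471, 2015.

\bibitem{LS02} E.~H. Lieb and R.~Seiringer. Proof of Bose-Einstein condensation for dilute trapped gases. \emph{Phys. Rev. Lett.}, 88:170409, 2002.

\bibitem{LS06} E.~H. Lieb and R.~Seiringer. Derivation of the Gross-Pitaevskii equation for rotating Bose gases. \emph{Comm. Math. Phys.}, 264:505--537, 2006.

\bibitem{On} L.~Onsager. Electrostatic interaction of molecules. \emph{J. Phys. Chem.}, 43:189--196, 1939.

\bibitem{PHS} D.~S. Petrov, M.~Holzmann, and G.~V. Shlyapnikov. Bose-Einstein condensation in quasi-2D trapped gases. \emph{Phys. Rev. Lett.}, 84:2551--2555, 2000.

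\bibitem{RT} L.~Reichmann and A.~Triay. On the spherical symmetry and finite-range assumptions of the interaction potential in the low energy study of dilute Bose gases. arXiv:2607.00859.

\bibitem{SY} K.~Schnee and J.~Yngvason. Bosons in disc-shaped traps: from 3D to 2D. \emph{Comm. Math. Phys.}, 269:659--691, 2007.

\bibitem{YY} H.-T. Yau and J.~Yin. The second order upper bound for the ground energy of a Bose gas. \emph{J. Stat. Phys.}, 136:453--503, 2009.

\end{thebibliography}

\end{document}
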